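\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Low-Temperature Law for the Off-Equilibrium Effective Temperature\\ in a Finite Lennard-Jones Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The violation of the fluctuation-dissipation theorem after a density jump ({\it crunch}) is derived from the Brownian dynamics of a finite Lennard-Jones system. The result is exact as $T\to0$, for a generic energy landscape and a final density spread over a narrow window. Aging occurs on the time scale $T^{-1/3}$ and is carried by minima that are about to disappear. The mean square displacement and the response are given by the ground state of a one-dimensional Schr\"odinger operator with white-noise potential. At short waiting times $t_w$ the violation factor is linear in temperature, $m\propto Tt_w^2$. At long ones it crosses over to $m\propto[T\ln(T^{1/3}t_w)]^{1/3}$. Both laws are independent of the preparation, and we give the exact condition for their amplitudes to be independent of it too. In this limit the effective temperature is not tied to the glass transition temperature.
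\end{abstract}
\maketitle

An aging glass responds to a weak force less than its spontaneous fluctuations would suggest. The ratio of response to fluctuation, normalized to one when the Fluctuation-Dissipation Theorem (FDT) holds, is the violation factor $m$, and $T_{\rm eff}=T/m$ is the effective temperature of the slow motion. In the spherical $p$-spin model Cugliandolo and Kurchan found that $m$ is constant throughout the aging region \cite{CK}. This is the dynamical counterpart of one step replica symmetry breaking.

Simulations of structural glasses gave a similar picture, with $m\propto T$ at low temperature \cite{PBK}. Di Leonardo, Angelani, Parisi and Ruocco drove a monatomic Lennard-Jones (LJ) liquid out of equilibrium by a {\it crunch} \cite{DAPR}. They found $T_{\rm eff}$ close to the glass transition temperature $T_g$ of the final density, and concluded that it does not depend on the path. Gnan {\it et al.} traced the equivalence of crunches and quenches to the approximate scale invariance of LJ-like liquids, and showed numerically that path independence can fail for other potentials \cite{Gnan}. In their argument the linear law and the irrelevance of the initial temperature are inputs. Mean-field theory does not settle the matter, since mixed $p$-spin models can remember the initial temperature \cite{Folena} and can have one, two or infinitely many effective temperatures \cite{Lang}. To our knowledge, neither the linear law nor path independence has been derived from the equations of motion of a three-dimensional particle glass.

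In this Letter we compute $m$ as a function of temperature, of both times and of the preparation, in the low-temperature limit of a system with a fixed number of particles. No mean-field approximation or aging ansatz is used. Several ingredients are known. Localized defects control the descent to inherent structures \cite{Nishikawa}, and minima disappear through folds when a glass is compressed or strained \cite{Lacks}. The noisy passage through a one-dimensional fold has a universal scaling form \cite{fold}. Its equation is the Riccati transform of a random Schr\"odinger equation \cite{FLH,McKean,DL}. What is new is the proof that the two-time functions of the full particle system reduce to the ground state of that equation, and the resulting law for $m$.

We consider $N$ particles in a periodic box with LJ interactions, with or without the many-body term of Ref.~\cite{DAPR} that suppresses crystallization. The crunch inflates the particles at fixed volume, which is a compression up to a change of units. With the center of mass removed, the unwrapped coordinates form a vector $X$ in $n=3N-3$ dimensions. The energy $U(X,\rho)$ at the final density $\rho$ is periodic in $X$. We smooth all cutoffs and round off the core at very high energy, so that $U$ is smooth with bounded derivatives. For $t>0$
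\begin{equation}
dX=-\nabla U(X,\rho)\,dt+\sqrt{2T}\,dW ,
\label{dyn}
\end{equation}
where $W$ is a standard Brownian motion.

The preparation enters through the probability density of $X_0$ in a period cell. This density is arbitrary, for instance that of an equilibrium liquid at any $(T_0,\rho_0)$. It may depend on $\rho$ and $T$, provided it is continuous in $L^1$ up to $T=0$. The final density varies from sample to sample, with a continuous distribution $g(\rho)$ on a closed interval. This window may be arbitrarily narrow but is kept fixed as $T\to0$. The average over it is essential, because it supplies a continuous distribution of small barriers. Any other single parameter of $U$, such as the size ratio of a mixture, could replace $\rho$.

We first describe the landscape, on which we make one assumption.

(H) {\it At each $\rho$ there are finitely many stationary points per cell. Those whose Hessian has no negative eigenvalue are nondegenerate minima, except for finitely many folds $(x_k,\rho_k)$ with $\rho_k$ inside the window. At a fold the Hessian has a single zero mode, the unit vector $e_k$, and}
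\begin{equation}
a_k=-\tfrac12(e_k\!\cdot\!\nabla)^3U>0,\qquad b_k=-\partial_\rho(e_k\!\cdot\!\nabla)U\neq0 .
\end{equation}
{\it The steepest descent path that leaves $x_k$ along $+e_k$ ends in a nondegenerate minimum $x_k+J_k$.}

These are the generic conditions for a one-parameter family of gradient flows \cite{PT}. Folds under changes of volume are observed in model glasses \cite{Lacks}, but we have not verified (H) for a particular sample. Let $w_k$ be the probability, at $T=0$, that steepest descent at density $\rho_k$ takes $X_0$ to $x_k$ or to a periodic image of it. To each fold we attach a weight and a time,
\begin{equation}
\nu_k=g(\rho_k)\,w_k/|b_k| ,\qquad \tau_k=(2Ta_k^2)^{-1/3}.
\end{equation}

We turn to the fluctuation-dissipation relation. The observables are those of Ref.~\cite{DAPR}: the mean square displacement, and the response to a constant force $h$ switched on at time $t_w$,
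\begin{equation}
\Delta(t,t_w)=\frac1N\langle|X_t-X_{t_w}|^2\rangle ,\qquad
R(t,t_w)=\frac1N\sum_{\alpha}\frac{\partial\langle X_t^\alpha\rangle}{\partial h_\alpha}\Big|_{h=0}.
\end{equation}
The trace is equivalent to an average over forces with random signs. Brackets include the noise, $X_0$ and $\rho$. The FDT reads $2TR=\Delta$. Out of equilibrium, Girsanov's formula gives the standard identity \cite{CKP}
\begin{equation}
R=\frac{1}{N\sqrt{2T}}\,\big\langle (X_t-X_{t_w})\cdot(W_t-W_{t_w})\big\rangle .
\label{gir}
\end{equation}

To state the result, let $B$ be a standard one-dimensional Brownian motion. Let $\Lambda(L)$ and $\psi_L$ be the lowest eigenvalue and normalized eigenfunction of $-d^2/d\xi^2-B'(\xi)$ on $[0,L]$ with Dirichlet conditions. Define two functions that contain no parameter,
\begin{equation}
{\cal D}(L',L)=\langle\Lambda(L')-\Lambda(L)\rangle ,\qquad
{\cal R}(L',L)=\Big\langle\int_{L'}^{L}\psi_L^2\,d\xi\Big\rangle .
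\end{equation}
{\it Under {\rm (H)}, as $T\to0$ with $0<T^{1/3}t_w<T^{1/3}t$ fixed,}
\begin{align}
\Delta&=\frac1N\sum_k\nu_k\,|J_k|^2\,(4a_kT^2)^{1/3}\,
{\cal D}\Big(\frac{t_w}{\tau_k},\frac{t}{\tau_k}\Big)+o(T^{2/3}),
\label{mainD}\\
R&=R_{\rm el}+\frac1N\sum_k\nu_k\,(J_k\!\cdot\!e_k)\,
{\cal R}\Big(\frac{t_w}{\tau_k},\frac{t}{\tau_k}\Big)+o(1).
\label{mainR}
\end{align}
{\it Here $R_{\rm el}=N^{-1}\langle{\rm Tr}\,H^{-1}\rangle<\infty$, and $H$ is the Hessian of the minimum reached from $X_0$ by steepest descent.}

We prove these formulas in seven steps. The letters $c$ and $C$ denote positive constants independent of $T$, $\rho$ and the starting point. We discard events whose probability is smaller than every power of $T$, uniformly in $\rho$ and the starting point. They do not contribute to $\Delta$ or to Eq.~(\ref{gir}), because the force is bounded and $t=O(T^{-1/3})$. In particular, with $\eta=T^{0.49}$, we may assume
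\begin{equation}
\sqrt{2T}\,|W_u-W_v|\le\eta\,(1+|u-v|)^{1/2},\qquad u,v\le2t .
\label{noise}
\end{equation}
We often subtract from the path an Ornstein-Uhlenbeck (OU) process $d\zeta=-A\zeta\,du+\sqrt{2T}dW$ started from zero, which leaves a differentiable remainder. If $A$ is symmetric and $\kappa\le A\le C$, integration by parts and Eq.~(\ref{noise}) give $|\zeta|\le C\eta\kappa^{-1/2}$. The constants introduced below are chosen in the order $c_0,c_1,K,\delta,r_0,r_1,r$.

(i) We start with the motion near a minimum $x_*$, whose Hessian $H$ has lowest eigenvalue $\kappa$. Call the ball of radius $c_0\kappa$ around $x_*$ its trap. Suppose that $\kappa\ge cT^{0.3}$, so that $\eta^2\ll\kappa^3$, and that $X$ is in the trap at time $v$. Start $\zeta$ at $v$ with $A=H$, and put $D=X-x_*-\zeta$. Then $\dot D=-HD+O(|D|^2+|\zeta|^2)$. For small $c_0$ this gives $d|D|/du\le-\kappa|D|/2+C\eta^2/\kappa$ as long as $|D|\le2c_0\kappa$, a condition which therefore never fails. Hence
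\begin{equation}
X_u=x_*+\zeta_u+O\big(\eta^2\kappa^{-2}+e^{-\kappa(u-v)/2}\big).
\label{trap}
\end{equation}

(ii) Next let the Hessian $H$ at a point $x$ have lowest eigenvalue $-\kappa<0$, with unit eigenvector $f$. We claim that a path started anywhere in the ball of radius $c_1\kappa$ around $x$ leaves it within a time
\begin{equation}
C\kappa^{-1}\ln(2+\kappa^3/T)
\label{leave}
\end{equation}
with probability $P\ge1/4$. We adapt a coupling used in optimization \cite{Jin}.

Let $X'$ have the same starting point and noise, and feel an extra force $(T\kappa)^{1/2}f$ during the first time $1/\kappa$. While both paths are in the ball, $D=X'-X$ evolves with a matrix $-(H+E)$, where $\|E\|\le Cc_1\kappa$. Duhamel's formula gives $D(1/\kappa)=(T/\kappa)^{1/2}[({\rm e}-1)f+O(c_1)]$. Since $H$ has $n$ eigenvalues, there is $\mu\in[\kappa/2,\kappa]$ such that $-\mu$ is at least $\kappa/4n$ away from all of them. Split $D=D_1+D_2$ along the eigenvalues below and above $-\mu$. After the extra force has stopped,
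\[
\frac{d}{du}\big(|D_1|-|D_2|\big)\ge\mu\big(|D_1|-|D_2|\big)+\Big(\frac{\kappa}{4n}-2\|E\|\Big)\big(|D_1|+|D_2|\big).
\]
For small $c_1$ the last term is nonnegative and $D$ grows exponentially. So at least one of the two paths leaves the ball within the time (\ref{leave}), and $P+P'\ge1$. Girsanov's formula and the Schwarz inequality give $P'\le {\rm e}^{1/4}P^{1/2}$. Hence $P\ge1/4$.

(iii) We now show that the initial descent is fast. Suppose $(X,\rho)$ is farther than $r$ from the closed set of all minima and folds. By compactness, either $|\nabla U|\ge c$ or the Hessian has an eigenvalue below $-c$. In both cases the path moves a distance $c$ within a time $t_1=C\ln(1/T)$ with probability at least $1/4$. By Eq.~(\ref{noise}), each such move requires $\int|\nabla U|^2du\ge c/t_1$.

It\^o's formula for $U(X)$ bounds $\int_0^t|\nabla U|^2du$ by a constant, since $U$ is bounded and the martingale term has quadratic variation $O(Tt)$. Thus at most $Ct_1$ of these moves occur in disjoint time intervals. A path that stayed away from the minima and folds for a time $T^{-0.01}$ would make at least $cT^{-0.01}/t_1$ of them. Therefore the path comes within $r$ of this set by time $T^{-0.01}$. For $r$ small enough, it is then either in a trap with $\kappa\ge c$ or within $r_1$ of a fold.

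(iv) Near a fold we drop the index $k$. Write $X=x_k+ze+y$ with $y\perp e$, and set $\epsilon=b(\rho-\rho_k)$. The two components of the force are
\begin{align*}
F_z&=\epsilon+az^2+O\big(|z|^3+|z||y|+|y|^2+|\epsilon|(|z|+|y|+|\epsilon|)\big),\\
F_y&=-Ay+O\big(z^2+|y|^2+|\epsilon|\big),\qquad A\ge c .
\end{align*}
We work in the box $|z|,|y|\le r_0$, with $r_1\ll r_0^2$, and call $\sigma$ the exit time from it. Subtract an OU process with matrix $A$ from $y$, and one with unit rate from $z$. The remainders satisfy
\[
\frac{d|\tilde y|}{du}\le-c|\tilde y|+C(\tilde z^2+|\epsilon|+\eta),\qquad
\Big|\frac{d\tilde z^2}{du}\Big|\le Cr_0(\tilde z^2+|\tilde y|+|\epsilon|+\eta).
\]
For $K$ large and $r_0$ small, $\Phi=|\tilde y|-K(\tilde z^2+|\epsilon|+\eta)$ therefore obeys $\dot\Phi\le-c\Phi/2$. After a time $C\ln(1/T)$, or at once if $\Phi\le0$ initially, we have $|y|\le C(z^2+|\epsilon|+\eta)$. Using $|z|\eta\le|z|^3+\eta^{3/2}$ we obtain
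\begin{equation}
|F_z-\epsilon-az^2|\le C(|z|+|\epsilon|)(z^2+|\epsilon|)+T^{0.7}.
\label{slave}
\end{equation}

Even during the transient $|y|\le C(z^2+r_1)$, so that $|y|<r_0$, and $F_z\ge cr_0^2$ for $z\le-r_0/2$. The path can thus exit only through $z=r_0$. As $r_1$ and $T$ tend to zero, the time spent in the box diverges. The last part of the path then converges to a descent trajectory that stays in the box for all negative times, and the only such trajectory through $z=r_0$ is the outgoing one of (H). For small $r_1$ the path therefore enters the trap near $x_k+J$ a bounded time after $\sigma$.

(v) The natural measure of the distance from the fold is $\lambda=a\tau^2\epsilon$. Suppose $|\lambda|$ is large, and put $z_0=(|\epsilon|/a)^{1/2}$, so that $a\tau z_0=|\lambda|^{1/2}$. Now subtract from $z$ an OU process of rate $z_0$. Its variance is at most $T/z_0\le Cz_0^2|\lambda|^{-3/2}$, and the time $2t$ contains $O(|\lambda|^{1/2})$ of its correlation times. So it stays below $r_0z_0$ except with probability $C\exp(-|\lambda|^{1/3})$. Equation~(\ref{slave}) then gives
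\[
d\tilde z/du=a(\tilde z^2\pm z_0^2)+O(r_0)(\tilde z^2+z_0^2),
\]
with the sign of $\epsilon$. If $\epsilon>0$, the path leaves the box within a time $C/z_0=O(\tau|\lambda|^{-1/2})$.

If $\epsilon<0$, consider the two intervals $|\tilde z\mp z_0|\le\delta z_0$, with $r_0\ll\delta$. Outside them the velocity has the sign of $\tilde z^2-z_0^2$ and modulus at least $c\delta(\tilde z^2+z_0^2)$. Inside them $X$ is within $2\delta z_0$ of $x_k\pm z_0e$, where the lowest Hessian eigenvalue is close to $\mp2az_0$. For small $\delta$, step (ii) applies to the upper interval. The time $t_w/4$ allows $c|\lambda|^{1/2}/\ln|\lambda|$ attempts to leave it, and they all fail with probability at most $C\exp(-|\lambda|^{1/3})$. Within a further time $C/z_0$ the path either exits the box or enters the lower interval. In the latter case it stays there, inside the trap of the minimum $x_k-z_0e+O(z_0^2)$.

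Up to discarded events, and for all $\lambda$, we have shown that
\begin{equation}
{\rm Prob}\,(t_w/2\le\sigma\le2t)\le C\exp(-|\lambda|^{1/3}).
\label{dom}
\end{equation}
Moreover, if $|\rho-\rho_k|\ge T^{0.6}$ then $|\lambda|\ge cT^{-1/15}$, and the path is in a trap by time $t_w/2$.

(vi) Consider first the densities at a distance $d\ge T^{0.6}$ from all the $\rho_k$. Every minimum then has $\kappa\ge cd^{1/2}$, and Eq.~(\ref{trap}) holds with $v\le t_w/2$. The contribution to $\Delta$ is $O(\eta^2d^{-1/2})$, whose integral over $\rho$ is $o(T^{2/3})$.

In Eq.~(\ref{gir}) the terms $X_{t_w}$ and $x_*$ drop out, being independent of the later noise. The OU term gives $N^{-1}{\rm Tr}\,H^{-1}(1-e^{-H(t-t_w)})$, and the exponential is negligible because $\kappa(t-t_w)\ge cT^{-1/30}$. The remainder is $O(T^{-2/3}\eta^2/d)$. Its integral over $\rho$ is $O(T^{0.31})$.

By the center-stable manifold theorem, the points that descend to a stationary point with a negative eigenvalue have zero volume. So for almost every $X_0$, and with probability tending to one, the trap is that of the minimum reached by steepest descent. Since ${\rm Tr}\,H^{-1}\le Cd^{-1/2}$ is integrable, these densities contribute $R_{\rm el}$ in the limit.

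(vii) There remain the densities with $|\rho-\rho_k|\le T^{0.6}$. Paths that are caught early in a trap with $\kappa\ge c$ move only by $O(\eta)$ between $t_w$ and $t$. For a path in the box, Eq.~(\ref{slave}) gives $F_z\ge az^2/2$ when $|z|\ge T^{1/4}/2$. Subtracting an OU process of rate $T^{1/4}$, which is $o(T^{1/4})$, we find that the path reaches $z\ge-T^{1/4}$ within a time $O(T^{-1/4})$. It never returns below $-2T^{1/4}$, and it exits within a time $O(T^{-1/4})$ after reaching $z=T^{1/4}$. Hence
\begin{equation}
X_t-X_{t_w}=J\,{\bf 1}(t_w<\sigma\le t)+O(T^{1/4}),
\label{jump}
\end{equation}
unless $\sigma$ is within $CT^{-1/4}$ of $t_w$ or $t$, in which case the displacement is bounded. Integrated over these densities, the error contributes $O(T^{0.85})$ to $\Delta$ and $O(T^{0.85-2/3})$ to $R$. Both are negligible.

For $|z|\le2T^{1/4}$ the right side of Eq.~(\ref{slave}) is $O(T^{0.7})$. In the variables $\xi=u/\tau$, $Z=a\tau z$ and $B(\xi)=\tau^{-1/2}e\cdot W_{\tau\xi}$ the motion becomes
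\begin{equation}
dZ=\big[\lambda+Z^2+O(T^{1/30})\big]\,d\xi+dB .
\label{ric}
\end{equation}
Let $S_\lambda$ be the blow-up time of this equation without the error term, started from $Z=-\infty$. The substitution $Z=-\psi'/\psi$ turns it into $-\psi''-B'\psi=\lambda\psi$ with $\psi(0)=0$, and $S_\lambda$ is the first positive zero of $\psi$. This zero is simple, so it depends continuously on $\lambda$, on $B$, and on the starting time and point. By Sturm's theorem,
\begin{equation}
S_\lambda\le L\iff\Lambda(L)\le\lambda .
\label{sturm}
\end{equation}

Now fix $\lambda$, so that $\rho\to\rho_k$. The strong stable manifold of a fold has zero volume. For almost every $X_0$, the descent at $\rho_k$ therefore ends either in a nondegenerate minimum or at a fold, which it approaches with $z<0$ along the center manifold $y=O(z^2)$. In the first case the noisy path is trapped early, with probability tending to one. In the second case, with probability tending to one, it arrives in a finite time near the fold with $z<0$ and $\Phi<0$. Then $Z$ crosses the level $-a\tau T^{1/4}\to-\infty$ at a time $\xi=o(1)$. From there on it lies between the solutions with parameters $\lambda\pm O(T^{1/30})$. By continuity, $\sigma/\tau-S_\lambda\to0$ in probability.

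Put $L'=t_w/\tau$ and $L=t/\tau$. By Eq.~(\ref{sturm}), for almost every $\lambda$ the time $S_\lambda$ has no atom at $L'$ or $L$, so the exceptional case in Eq.~(\ref{jump}) has vanishing probability. The bound (\ref{dom}) permits dominated convergence in $\lambda$. For $R$ it is combined with the Schwarz inequality. We have $d\rho=d\lambda/(|b|a\tau^2)$ with $1/(a\tau^2)=(4aT^2)^{1/3}$, and
\[
\int d\lambda\;{\bf 1}(L'<S_\lambda\le L)=\Lambda(L')-\Lambda(L).
\]
This proves Eq.~(\ref{mainD}).

In Eq.~(\ref{gir}) the scale factors cancel, because $a\sqrt{2T}\,\tau^{3/2}=1$. The noise orthogonal to $e$ is independent of $B$ and averages to zero. The fold thus contributes $N^{-1}\nu\,(J\cdot e)$ times
\[
\big\langle[B(L)-B(L')]\,[\Lambda(L')-\Lambda(L)]\big\rangle=\Big\langle\int_{L'}^L\psi_L^2\,d\xi\Big\rangle .
\]
To obtain this equality, note that $\Lambda(L')$ is independent of the increment of $B$. Gaussian integration by parts replaces the increment by the derivative with respect to a constant added to $B'$ on $[L',L]$. By the Hellmann-Feynman formula, that derivative of $\Lambda(L)$ is $-\int_{L'}^L\psi_L^2d\xi$. This proves Eq.~(\ref{mainR}).

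We can now read off the violation factor, assuming that some $\nu_k$ is positive. Harmonic vibrations account for $\Delta=2TR_{\rm el}$, which is negligible on the scale $T^{2/3}$. The slope of the aging branch, measured from that point, is to leading order
\begin{equation}
m\equiv\frac{2T(R-R_{\rm el})}{\Delta}=\sum_k p_k\,m_k ,\qquad
m_k=\Big(\frac{2T}{a_k}\Big)^{1/3}\frac{J_k\!\cdot\!e_k}{|J_k|^2}\,\frac{{\cal R}_k}{{\cal D}_k}.
\label{m}
\end{equation}
Here ${\cal R}_k$ and ${\cal D}_k$ are evaluated at $(t_w/\tau_k,t/\tau_k)$, and the weights $p_k\propto\nu_k|J_k|^2a_k^{1/3}{\cal D}_k$ sum to one.

Equation~(\ref{m}) answers the question of path independence, because the preparation appears only in the $p_k$. If the window contains a single fold up to symmetry, then $m$ is exactly the same for all preparations that reach it. In general $m$ lies between the smallest and the largest $m_k$, which are properties of the final landscape alone. The basin of each fold has an interior, so the initial density can be chosen to select any one fold with $g(\rho_k)>0$. Thus $m$ is independent of the preparation if and only if the $m_k$ of these folds coincide.

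The temperature dependence follows from ${\cal D}$ and ${\cal R}$ at fixed $q=t_w/t$. Reflection of the interval gives ${\cal R}(L/2,L)=1/2$. So at $t=2t_w$ the aging part of the response depends neither on $T$ nor on $t_w$.

For small $L$, rescale the interval to $[0,1]$. Then $L^2\Lambda$ is the minimum of $\int\phi'^2+2L^{3/2}\int\tilde B\phi\phi'$ over normalized $\phi$, where $\tilde B$ is again a standard Brownian motion. With $\beta=L^{3/2}\max|\tilde B|$, the second term is at most $2\beta\|\phi'\|$ in modulus, and so $|L^2\Lambda-\pi^2|\le2\pi\beta+\beta^2$. The minimizer tends to $\sqrt2\sin\pi x$. Hence
\begin{equation}
{\cal D}(qL,L)\simeq\frac{\pi^2(1-q^2)}{(qL)^2},\qquad
{\cal R}(qL,L)\to1-q+\frac{\sin2\pi q}{2\pi}\qquad(L\to0).
\label{small}
\end{equation}

For large $L$ we use three published facts. First, the integrated density of states ${\cal N}(\lambda)=1/\langle S_\lambda\rangle$ behaves as $\pi^{-1}|\lambda|^{1/2}\exp(-\frac83|\lambda|^{3/2})$ for $\lambda\to-\infty$, and as $\pi^{-1}\lambda^{1/2}$ for $\lambda\to+\infty$ \cite{FLH}. Second, $L{\cal N}(\Lambda(L))$ converges in law to a unit exponential variable \cite{McKean}. Third, the measure $L\psi_L^2(Lx)\,dx$ converges in law to a point mass placed uniformly in $[0,1]$ \cite{DL}. The third fact gives ${\cal R}$ directly.

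For ${\cal D}$ we need convergence of the mean. Define $\alpha_L$ by $L{\cal N}(-\alpha_L)=1$. Dirichlet bracketing gives ${\rm Prob}(\Lambda\le\lambda)\le L{\cal N}(\lambda)$. Markov's inequality, applied to independent blocks of length $2/{\cal N}$, gives ${\rm Prob}(\Lambda>\lambda)\le2^{-\lfloor L{\cal N}(\lambda)/2\rfloor}$. Together with the form of ${\cal N}$, these bounds make $\alpha_L^{1/2}(\Lambda+\alpha_L)$ uniformly integrable. Therefore $\langle\Lambda\rangle=-\alpha_L+[{\rm const}+o(1)]\alpha_L^{-1/2}$. Since $\frac83(\alpha_L^{3/2}-\alpha_{qL}^{3/2})\to\ln(1/q)$ and $\alpha_L\simeq(\frac38\ln L)^{2/3}$,
\begin{equation}
{\cal D}(qL,L)\simeq\frac{\ln(1/q)}{(24\ln L)^{1/3}},\qquad
{\cal R}(qL,L)\to1-q\qquad(L\to\infty).
\label{large}
\end{equation}

Put $s=T^{1/3}t_w$, and let $s$ become small or large after the limit $T\to0$. For any number of folds, Eqs.~(\ref{mainD}), (\ref{mainR}), (\ref{small}) and (\ref{large}) give
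\begin{align}
m&\simeq A_1\,T\,t_w^2\;\frac{1-q+\sin(2\pi q)/2\pi}{1-q^2} &&(s\ll1),
\label{lawA}\\
m&\simeq A_2\,(T\ln s)^{1/3}\;\frac{1-q}{\ln(1/q)} &&(s\gg1),
\label{lawB}
\end{align}
with
\[
A_1=\frac{2\sum_k\nu_k\,J_k\!\cdot\!e_k}{\pi^2\sum_k\nu_k|J_k|^2/a_k},\qquad
A_2=\frac{2\cdot6^{1/3}\sum_k\nu_k\,J_k\!\cdot\!e_k}{\sum_k\nu_k|J_k|^2a_k^{1/3}} .
\]
The preparation affects only these two amplitudes. They are positive when the jumps have a positive mean projection on the soft modes.

Equation~(\ref{lawA}) is the linear law $m=T/T_{\rm eff}$. Its effective temperature does not depend on the bath, and decreases as $t_w^{-2}$. Equation~(\ref{lawB}) shows that the linear law ends when activation sets in, after which $T_{\rm eff}\propto T^{2/3}(\ln s)^{-1/3}$. In neither regime is the aging branch a straight line. In the second one, $R-R_{\rm el}$ saturates exponentially as a function of $\Delta$.

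Equation~(\ref{lawB}) can be checked against Arrhenius' law. For a single fold, the wells that empty at time $t_w$ have a barrier $T\ln s$, and their saddle lies at a distance $\ell=(6T\ln s/a)^{1/3}$ from the minimum. A force $h$ multiplies the escape rate by $\exp(\ell\,h\cdot e/T)$. This gives $m=2\ell\,J\cdot e/|J|^2$, which is Eq.~(\ref{lawB}) at $q\to1$.

In conclusion, we have derived the fluctuation-dissipation relation of a finite particle glass after a crunch, in the low-temperature limit. The two regularities reported in Ref.~\cite{DAPR} take a precise form there. The violation factor is linear in $T$ for $Tt_w^3\ll1$, and follows a cube-root law beyond. Its form in both regimes is independent of the path, and Eq.~(\ref{m}) states when its value is too. The identification of $T_{\rm eff}$ with $T_g$ does not extend to this limit, where $T_{\rm eff}$ is of order $T^{2/3}$. The derivation assumes (H), overdamped dynamics and an average over the final density, and its errors are not controlled uniformly in $N$. It does not cover the temperatures simulated in Ref.~\cite{DAPR}, nor the thermodynamic limit, where many soft modes interact. Whether Eqs.~(\ref{lawA}) and (\ref{lawB}) survive those interactions remains open.

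\begin{thebibliography}{99}
\bibitem{CK} L.~F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. {\bf 71}, 173 (1993).
\bibitem{PBK} G. Parisi, Phys. Rev. Lett. {\bf 79}, 3660 (1997); J.-L. Barrat and W. Kob, Europhys. Lett. {\bf 46}, 637 (1999).
\bibitem{DAPR} R. Di Leonardo, L. Angelani, G. Parisi, and G. Ruocco, Phys. Rev. Lett. {\bf 84}, 6054 (2000).
\bibitem{Gnan} N. Gnan, C. Maggi, T.~B. Schr{\o}der, and J.~C. Dyre, Phys. Rev. Lett. {\bf 104}, 125902 (2010). See also J.~C. Dyre, J. Chem. Phys. {\bf 148}, 154502 (2018).
\bibitem{Folena} G. Folena, S. Franz, and F. Ricci-Tersenghi, Phys. Rev. X {\bf 10}, 031045 (2020).
\bibitem{Lang} J. Lang, V. Citro, L. Leuzzi, and F. Ricci-Tersenghi, arXiv:2608.20623 (2026).
\bibitem{Nishikawa} Y. Nishikawa, M. Ozawa, A. Ikeda, P. Chaudhuri, and L. Berthier, Phys. Rev. X {\bf 12}, 021001 (2022).
\bibitem{Lacks} D.~L. Malandro and D.~J. Lacks, J. Chem. Phys. {\bf 107}, 5804 (1997); C.~E. Maloney and D.~J. Lacks, Phys. Rev. E {\bf 73}, 061106 (2006).
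\bibitem{fold} J. Kurkij\"arvi, Phys. Rev. B {\bf 6}, 832 (1972); G. Giacomin and M. Merle, Bernoulli {\bf 21}, 2242 (2015); D. Hathcock and J.~P. Sethna, Phys. Rev. Research {\bf 3}, 013156 (2021). For sample-path methods near bifurcations see N. Berglund and B. Gentz, {\it Noise-Induced Phenomena in Slow-Fast Dynamical Systems} (Springer, 2006).
\bibitem{FLH} H.~L. Frisch and S.~P. Lloyd, Phys. Rev. {\bf 120}, 1175 (1960); B.~I. Halperin, Phys. Rev. {\bf 139}, A104 (1965).
\bibitem{McKean} H.~P. McKean, J. Stat. Phys. {\bf 74}, 1227 (1994).
\bibitem{DL} L. Dumaz and C. Labb\'e, Probab. Theory Relat. Fields {\bf 176}, 353 (2020), Theorem 1; arXiv:1711.04700.
\bibitem{PT} J. Palis and F. Takens, Ann. Math. {\bf 118}, 383 (1983).
\bibitem{CKP} L.~F. Cugliandolo, J. Kurchan, and G. Parisi, J. Phys. I (France) {\bf 4}, 1641 (1994).
\bibitem{Jin} C. Jin, R. Ge, P. Netrapalli, S.~M. Kakade, and M.~I. Jordan, arXiv:1703.00887 (2017).
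\end{thebibliography}

\end{document}
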